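\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cW}{\mathcal{W}}

\begin{document}

\title[A short proof of the classification of GBU and RBC]{A short proof of the classification of gradient blow-up and recovery of boundary condition for the viscous Hamilton--Jacobi equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Solutions of the Dirichlet problem for $u_t=u_{xx}+|u_x|^p$, $p>2$, may undergo gradient blow-up (GBU) at the boundary, lose the boundary condition, and later recover it (RBC). Mizoguchi and Souplet proved that the rates of GBU and RBC are exactly $(T-t)^{-n/(p-2)}$ and $(T-t)^n$, where $n$ is the number of vanishing intersections with the singular steady state $U$. They also found the space-time profiles, showed that every $n\ge1$ occurs, and decided which profiles are stable.

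We give a short proof of all these results, treating GBU and RBC together. In both cases $u-U$ is asymptotic to a multiple of a radial heat polynomial, and the two phenomena differ only in the sign of the multiple. One heat potential estimate, combined with an ODE estimate at fixed time, gives both the classification and the examples. Braid groups, matched asymptotics and spectral theory are not needed.
\end{abstract}

\maketitle

\section{Introduction and background}

\subsection{The problem}
Let $p>2$, $0<R\le\infty$ and $\Omega=(0,R)$. We study
\begin{equation}\label{P}
u_t=u_{xx}+|u_x|^p\ \text{ in }\Omega\times(0,\infty),\qquad u=0\ \text{ on }\partial\Omega\times(0,\infty),\qquad u(\cdot,0)=u_0,
\end{equation}
with $u_0$ in the set $\cW$ of nonnegative functions of $W^{1,\infty}(\Omega)$ that vanish on $\partial\Omega$. The classical solution may cease to exist at a finite time $T^*(u_0)$, when $u_x$ becomes unbounded at the boundary. It continues as a global viscosity solution \cite{BD}, which may take positive boundary values. The boundary condition then has the following meaning:
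\begin{equation}\label{BC}
\begin{gathered}
\text{if $u>0$ at a boundary point and $u-\varphi$ has a local maximum there, with $\varphi\in C^{2,1}$,}\\
\text{then }\varphi_t-\varphi_{xx}-|\varphi_x|^p\le0\text{ at that point.}
\end{gathered}
\end{equation}
The solution undergoes \emph{GBU} at $(0,T)$ if $u_x$ is continuous on $[0,R)\times[T-\eps,T)$ for some $\eps>0$ and is unbounded as $(x,t)\to(0,T_-)$. It undergoes \emph{RBC} at $(0,T)$ if $u(0,t)>0$ for $t<T$ close to $T$ and $u(0,T)=0$.

\subsection{Known results on GBU and RBC}
The GBU rate is at least $(T-t)^{-1/(p-2)}$ \cite{CG,PS}. This rate is attained under monotonicity assumptions in time \cite{GH,PS}, while certain threshold solutions blow up faster \cite{PS,AS}. A linear rate of RBC was obtained in \cite{PS} for a special class of data. Both phenomena can occur several times for one solution \cite{MS0}. The complete answer in one dimension is due to Mizoguchi and Souplet \cite{MS}, and we know of no proof other than theirs.

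Their proof first constructs special solutions by the method of Herrero and Vel\'azquez \cite{HV94}, once for GBU and once for RBC. This requires sharp estimates of the solution and its gradient in several matched regions. A general solution is then compared with the special ones by the braid group technique of \cite{Ma,Mi}, which bounds the rate from above and below. Two further arguments, one for GBU and one for RBC, turn these bounds into limits.

\section{Main results: rates, profiles and stability}

\subsection{Main theorems}
Put $\beta=1/(p-1)$ and $\alpha=1+\beta$. The singular and regular steady states are
\[
U(x)=\frac{\beta^\beta}{1-\beta}\,x^{1-\beta},\qquad U_a(x)=U(x+a)-U(a)\quad(a>0).
\]
Let $x_1(t)<x_2(t)<\cdots$ be the positive zeros of $u(\cdot,t)-U$. The \emph{number of vanishing intersections} at $(0,T)$ is the number of indices $i$ with $\liminf_{t\to T_-}x_i(t)=0$. The proof will show that it is well defined, finite and positive. The three theorems below are Theorems 2.1--2.4 of \cite{MS}.

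\begin{thm}\label{T1}
(i) Let $u_0\in\cW$, and let the solution of \eqref{P} undergo GBU at $(0,T)$ with $n$ vanishing intersections. Then
\begin{equation}\label{rate}
\lim_{t\to T_-}(T-t)^{\frac n{p-2}}u_x(0,t)=L
\end{equation}
for some $L\in(0,\infty)$. Uniformly for small $x$ and for $t<T$ close to $T$,
\begin{equation}\label{profile}
u=U_{a(t)}(x)+O(x^2),\qquad u_x=U_{a(t)}'(x)+O(x),
\end{equation}
where $a(t)=\beta u_x(0,t)^{1-p}\sim\beta L^{1-p}(T-t)^{\frac{p-1}{p-2}n}$.

(ii) For each $n\ge1$ this behavior occurs for some $u_0\in\cW$, with $T=T^*(u_0)$.
\end{thm}

Let $\phi_n$ be the polynomial solution of $\phi''+(\frac\alpha y-\frac y2)\phi'+n\phi=0$ with $\phi(0)=1$. The next theorem assumes only continuity of the initial data.

\begin{thm}\label{T2}
(i) Let $Q=\Omega\times(0,T)$ and let $u\in C^{2,1}(Q)\cap C_b(\overline Q)$ solve the equation in \eqref{P} and satisfy \eqref{BC}. Assume that $u(0,t)>0$ for $0<t<T$ and $u(0,T)=0$. Let $n$ be the number of vanishing intersections. Then for some $L>0$,
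\begin{equation}\label{RBC}
u(x,t)-U(x)=L(T-t)^n\phi_n\bigl(x/\sqrt{T-t}\bigr)+o\bigl((T-t)^n\bigr)\quad\text{as }t\to T_-,
\end{equation}
uniformly for bounded $x/\sqrt{T-t}\ge0$. In particular $u(0,t)\sim L(T-t)^n$.

(ii) For each $n\ge1$ this behavior occurs, and it does so for a solution of \eqref{P} with $u_0\in\cW$.
\end{thm}

The term $U(x)$ is missing from the statement of \eqref{RBC} in \cite{MS}, but the proof given there concerns $u-U$.

Suppose that a solution of \eqref{P} undergoes GBU (resp.\ RBC) at $(0,T)$. The time $T$ is \emph{continuous at $u_0$} if, for each $\eps>0$, all data in $\cW$ close enough to $u_0$ in $W^{1,\infty}$ produce GBU (resp.\ RBC) at some $(0,\hat T)$ with $|\hat T-T|<\eps$. The profile is \emph{stable} if, in addition, $\hat T$ can be chosen so that \eqref{rate}--\eqref{profile} (resp.\ \eqref{RBC}) hold at $\hat T$ with the same $n$.

\begin{thm}\label{T3}
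In both cases, $T$ is continuous at $u_0$ if and only if $n$ is odd, and the profile is stable if and only if $n=1$.
\end{thm}

\begin{rem}
For solutions of \eqref{P} the proof also gives the rates after $T$, which are not considered in \cite{MS}. Namely, for some $c\ne0$,
\[
u(0,t)-\frac{u_x(0,t)^{2-p}}{p-2}\sim c\,(T-t)^n\quad\text{as $t\to T$ from either side.}
\]
At each time at most one of the two terms on the left is nonzero.
\end{rem}

\subsection{Ideas of proofs}
Since $u_t$ is bounded, $u(\cdot,t)$ lies within $O(x^2)$ of a steady state. Hence the difference $h=u-U$ is controlled throughout the boundary layer by its value at one point outside the layer. This removes the need to analyze an inner region.

The function $h$ solves the radial heat equation in dimension $\alpha+1$ with a superlinear source. Put $\rho=(x^2+|T-t|)^{1/2}$. A potential estimate shows that a bound $h=O(\rho^\gamma)$ improves to a larger exponent unless a heat polynomial appears. The same estimate and Brouwer's theorem give solutions with any prescribed degree and sign of the polynomial. Finally, $h$ cannot vanish to infinite order, as one sees by counting intersections with one of these solutions. We take that solution of the opposite type (RBC against GBU, and conversely), so that no intersection can reach $x=0$.

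Several ingredients are borrowed. The comparison with steady states at fixed time goes back to \cite{CG,PS}, and the scaling argument of Lemma \ref{Lut} is that of \cite[Lemma 3.2]{MS}. Subtracting a Taylor polynomial from the fundamental solution is a classical way to obtain local expansions; see \cite{Be,AV}. An improvement of exponents is used for the RBC profile in \cite[Section 7.2]{MS}, following \cite{HV93}, once the rate is known there. The topological choice of unstable modes comes from \cite{HV94}. Comparison with a solution that has too many intersections appears in \cite[Lemma 7.2]{MS}, and the perturbation used for instability is also taken from \cite{MS}. For a related use of heat potentials in the Stefan problem, see \cite{KW}. No result proved in \cite{MS} is assumed below.

\section{Auxiliary results: viscosity solutions and the linearized operator}

\subsection{Standard facts}
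Besides interior parabolic estimates and the heat kernel recalled in Section \ref{Slin}, we use the following.

\smallskip\noindent
(A) \emph{Well-posedness} (\cite{BD}; see also \cite[Section 3]{PS}). For $u_0\in\cW$, problem \eqref{P} has a unique global viscosity solution. It is nonnegative, bounded, continuous up to the boundary, classical in the interior, and equal to the classical solution for $t<T^*$. The comparison principle holds, and $\|u(t)-\hat u(t)\|_\infty\le\|u_0-\hat u_0\|_\infty$. This is the framework of the theorems, for $R\le\infty$ as in \cite{MS}.

\smallskip\noindent
(B) \emph{Bernstein estimate} \cite[Theorem 3.1]{SZ}. A bounded classical solution in $\Omega\times(t_1,t_2)$ satisfies $|u_x|\le C(1+\operatorname{dist}(x,\partial\Omega)^{-1})$ for $t\ge t_1+\eps$, with $C=C(p,\eps,\sup|u|)$.

\smallskip\noindent
(C) \emph{Zero number} \cite{An}. Let $w$ be the difference of two classical solutions near the region $\{X_0(t)\le x\le X_1(t),\ t_1\le t\le t_2\}$, and let $w\ne0$ on the continuous curves $X_0,X_1$. Then the number of zeros of $w(\cdot,t)$ is finite for $t>t_1$, is nonincreasing, and drops whenever there is a multiple zero.

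\subsection{Bounds for viscosity solutions}
In this subsection $u$ is a bounded classical solution in $\Omega\times I$, where $I$ is a bounded open interval. We assume that $u$ is continuous on the closure, satisfies \eqref{BC} at $x=0$, and that either $u\ge0$ or $u(0,\cdot)>0$ on $I$.

\begin{lem}\label{Lut}
Let $0<r_0<R$ and $\tau>0$. Then $|u_t|\le M_0$ for $0<x\le r_0$ and $t\in I$ with $t\ge\inf I+2\tau$. The constant depends only on $p,R,r_0,\tau,|I|$ and $\sup|u|$.
\end{lem}

\begin{proof}
Shift time so that $I=(-\tau,t_2)$. For $\frac12<\mu<1$, the function $u^\mu=\mu^{\beta-1}u(\mu x,\mu^2t)$ is a solution of the same kind. By (B) and interior estimates, $|u^\mu-u|\le A:=C(1-\mu)$ on the bottom and the right side of $[0,r_0]\times[0,t_2)$.

Let $\{v,w\}=\{u,u^\mu\}$ and suppose that $v-w>A$ somewhere in this rectangle. Take $\nu>0$ small and then $\eps>0$ small. The function $v-\varphi$, with $\varphi=w(x+\eps,t)+\nu/(t_2-t)$, attains its maximum at a point with $x<r_0$ and $t>0$. If $x=0$ there, then $v(0,t)>w(0,t)\ge0$. So the equation or \eqref{BC} gives $\varphi_t-\varphi_{xx}-|\varphi_x|^p\le0$ at that point. But this expression equals $\nu(t_2-t)^{-2}>0$.

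Hence $|u^\mu-u|\le C(1-\mu)$ in the rectangle. Letting $\mu\to1$ gives $|(\beta-1)u+xu_x+2tu_t|\le C$, and we conclude by (B).
\end{proof}

We arrange the steady states in one continuous family:
\[
\Phi_d=U+d\quad(d\ge0),\qquad \Phi_d=U_a\quad(d=-U(a)<0),\qquad\Phi_{-\infty}=0 .
\]
For $x>0$ the function $\Phi_d-U$ has the sign of $d$, and $|\Phi_d-U|$ is nondecreasing and concave.

\begin{lem}\label{Lode}
Assume $|u_t|\le M_0$ in $(0,r_0]\times I$. Put $M=M_0+1$ and $r=\min(r_0,\frac1{2M})$. There is a continuous function $d:I\to[-\infty,\infty)$ such that
\begin{equation}\label{ode}
|u_x-\Phi_{d(t)}'|\le Mx,\qquad|u-\Phi_{d(t)}|\le Mx^2\qquad\text{in }(0,r]\times I.
\end{equation}
\end{lem}

\begin{proof}
Fix $t_0\in I$ and put $q=u_x(\cdot,t_0)$, so that $\bigl|q'+|q|^p\bigr|\le M_0$. As $q-M_0x$ is nonincreasing, $q_0=q(0_+)\in(-\infty,\infty]$ exists.

Suppose that $u(0,t_0)>0$ and $q_0<\infty$. Let $\varphi=(q_0+1)x-Ax^2+k(t-t_0)^2$ with $2A>M_0+|q_0+1|^p$. The function $(u-\varphi)(\cdot,t_0)$ has a strict local maximum at $x=0$. So $u-\varphi$ has local maximum points that tend to $(0,t_0)$ as $k\to\infty$. At these points $u>0$ and $|\varphi_t|\le M_0$, whence $\varphi_t-\varphi_{xx}-|\varphi_x|^p>0$ for large $k$. This contradicts the equation or \eqref{BC}.

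Thus $q_0=\infty$ if $u(0,t_0)>0$. Otherwise $u\ge0$ and $q_0\ge0$. In both cases there is a unique $d=d(t_0)$ with $\Phi_d(0)=u(0,t_0)$ and $\Phi_d'(0_+)=q_0$. The function $V=\Phi_d'\ge0$ solves $V'=-V^p$. Therefore $(q-V)'\le M_0$ where $q>V$, and $(q-V)'\ge-M$ where $-1\le q<V$. If $q_0<\infty$, this gives $|q-V|\le Mx$ on $(0,r]$, because $Mr<1$. If $q_0=\infty$, we start the comparison at $x_0>0$, with the translate of $U'$ that equals $q$ at $x_0$, and let $x_0\to0$. Integration gives the second bound in \eqref{ode}.

Two distinct members of the family differ in value or slope at $0$. So the second bound determines $d(t)$, and passing to the limit in it shows that $d$ is continuous.
\end{proof}

Put $h=u-U$. By \eqref{ode} and the properties of $\Phi_d-U$, for $0\le x\le y\le r$ we have
\begin{gather}
|h(x,t)|\le|h(y,t)|+2My^2,\label{layer}\\
\operatorname{sgn}(d(t))\,h(x,t)\ge\frac xy\,|\Phi_{d(t)}-U|(y)-Mx^2 .\label{sign}
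\end{gather}
In particular, while $d(t)\ne0$ we have $\operatorname{sgn}(d(t))\,h\ge cx$ near $x=0$, with $c>0$, locally uniformly in $t$.

We have $d(t)>0$ exactly when $u(0,t)>0$, and then $d(t)=u(0,t)$. We have $d(t)<0$ exactly when $u_x(\cdot,t)$ is bounded near $0$, and then
\begin{equation}\label{dslope}
d(t)=-\frac{u_x(0,t)^{2-p}}{p-2}.
\end{equation}
By \eqref{ode}, GBU and RBC at $(0,T)$ therefore both mean that \emph{$d(t)\to0$ as $t\to T_-$ and $d$ has a constant sign $\sigma$ just before $T$}. Here $\sigma=-1$ for GBU and $\sigma=1$ for RBC. We call such a time a \emph{transition}.

From now on we move $T$ to $0$ and write
\[
\rho=\rho(x,t)=(x^2+|t|)^{1/2}.
\]
We work in $[0,r]\times I$, where $I=(-t_0,0)$ with $t_0\le r^2/4$, so that $\rho\le1$. If $u$ solves \eqref{P}, we may equally take $I=(-t_0,t_0)$. At a transition \eqref{ode} gives $|h(x,0)|\le Mx^2$, and hence
\begin{equation}\label{start}
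|h|\le M\rho^2 .
\end{equation}

\subsection{The linearized operator}\label{Slin}
Since $U''=-(U')^p$ and $p(U')^{p-1}=\alpha/x$, we have
\begin{equation}\label{eqh}
\cL h:=h_t-h_{xx}-\frac\alpha xh_x=f:=|u_x|^p-(U')^p-p(U')^{p-1}h_x .
\end{equation}
The heat kernel of $\cL$ with respect to $\xi^\alpha d\xi$ is
\begin{equation}\label{kernel}
G(x,\xi,t)=c_\alpha t^{-\frac{\alpha+1}2}\int_0^\pi\exp\Bigl(-\frac{x^2+\xi^2-2x\xi\cos\omega}{4t}\Bigr)\sin^\beta\omega\,d\omega\qquad(t>0),
\end{equation}
with $G=0$ for $t\le0$. This is the transition density at time $2t$ of the Bessel process of dimension $\alpha+1$ \cite[Chapter XI, \S1]{RY}, written with Poisson's integral for $I_{\beta/2}$. It is symmetric, solves $\cL G=0$, has mass one, and is an approximate identity as $t\to0$. Put
\[
\cG F(x,t)=\iint G(x,\xi,t-s)F(\xi,s)\,\xi^\alpha d\xi\,ds .
\]
Let $w$ be the product of $h$ and a smooth cut-off function that is independent of $x$ near $x=0$. Then for $t>s_0$,
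\begin{equation}\label{duhamel}
w(x,t)=\int_0^\infty G(x,\xi,t-s_0)w(\xi,s_0)\,\xi^\alpha d\xi+\cG\bigl(1_{\{s>s_0\}}\cL w\bigr)(x,t).
\end{equation}
This is Green's formula on $\{\xi>\eps\}$ in the limit $\eps\to0$. Indeed $|w_x|\le Cx^{-\beta}$ and $|\cL w|\le Cx^{-\alpha}$ by \eqref{ode}, so the boundary terms are $O(\eps)$.

A polynomial solution of $\cL P=0$ that is even in $x$ is determined by $P(0,\cdot)$. The one with $P(0,t)=(-t)^j$ is the radial heat polynomial (see \cite{Br})
\[
P_j(x,t)=\sum_{i=0}^j\frac{x^{2i}\,\partial_t^i(-t)^j}{4^i\,i!\,(1+\beta/2)_i}.
\]
It is parabolically homogeneous of degree $2j$, and $|P_j|\ge c\rho^{2j}$ for $t\ge0$. Moreover $P_j(y,-1)=\phi_j(y)$ is a multiple of the Laguerre polynomial $L_j^{(\beta/2)}(y^2/4)$. So $\phi_j$ has exactly $j$ positive zeros, and they are simple.

By \eqref{kernel}, $G(x,\xi,t-s)$ is even in $x$ and smooth wherever $(|x|,t)\ne(\xi,s)$. The homogeneous parts of its Taylor series at $(x,t)=(0,0)$ solve $\cL P=0$. They are therefore equal to $\psi_j(\xi,s)P_j(x,t)$, where $\psi_j=\frac1{j!}\partial_s^j[G(0,\xi,-s)]$. Note that $\psi_j(\xi,-1)$ is $e^{-\xi^2/4}$ times a polynomial of exact degree $2j$. With $\rho'=\rho(\xi,s)$, homogeneity and Taylor's formula give
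\begin{equation}\label{taylor}
|\psi_j|\le\frac{C}{(\rho')^{\alpha+1+2j}},\qquad\Bigl|G(x,\xi,t-s)-\sum_{j<m}\psi_jP_j\Bigr|\le\frac{C\rho^{2m}}{(\rho')^{\alpha+1+2m}}\quad\text{if }\rho'\ge2\rho .
\end{equation}

We shall use exponents $\gamma,\theta$ and the associated quantities
\begin{equation}\label{exps}
\begin{gathered}
\gamma\ge2,\qquad0<\theta<\beta,\qquad\gamma\theta\le1,\\
\gamma'=\gamma(1+\theta/3),\qquad\delta=\gamma+(\gamma-1)\theta>\gamma',\qquad E=x^{-\theta}\rho^{\gamma(1+\theta)}=x^{-\theta}\rho^{\delta+\theta}.
\end{gathered}
\end{equation}

\begin{lem}\label{Lpot}
Assume that $\delta$ is not an even integer. Let $F$ have bounded support and satisfy $|F|\le x^{-2}E$. Then the integrals $c_j(F)=\iint\psi_jF\,\xi^\alpha d\xi\,ds$ converge absolutely for $2j<\delta$, and
\[
\Bigl|\cG F-\sum_{2j<\delta}c_j(F)P_j\Bigr|\le CE,\qquad C=C(p,\gamma,\theta).
\]
\end{lem}

\begin{proof}
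Let $2m-2<\delta<2m$. Since $\alpha-2-\theta>-1$, scaling gives $\iint_{\ell\le\rho'\le2\ell}|F|\xi^\alpha\le C\ell^{\delta+\alpha+1}$. We sum over dyadic $\ell$ and use \eqref{taylor} to get
\[
\sum_{j<m}|P_j|\iint_{\rho'\le2\rho}|\psi_jF|\,\xi^\alpha+\iint_{\rho'\ge2\rho}\Bigl|G-\sum_{j<m}\psi_jP_j\Bigr||F|\,\xi^\alpha\le C\rho^\delta\le CE .
\]
Next, $x^2+\xi^2-2x\xi\cos\omega\ge\max(x,\xi)^2\sin^2\omega$. So \eqref{kernel} gives $\int_0^\infty G\,dt\le C\max(x,\xi)^{-\beta}$, and
\[
\iint_{\rho'\le2\rho}G|F|\,\xi^\alpha\le C\rho^{\delta+\theta}\int_0^\infty\max(x,\xi)^{-\beta}\xi^{\beta-1-\theta}d\xi\le CE.\qedhere
\]
\end{proof}

\subsection{The nonlinear term and the boundary layer}
The next lemma concerns a single time $t$, with $|t|\le r^2/4$, at which $|u_t|\le M$ and \eqref{ode} hold. Its constants depend only on $p,M,\gamma,\theta$ and, in (i), on $K$.

\begin{lem}\label{Lnl}
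(i) If $|h|\le K\rho^\gamma$ on $(0,r]$, then on $(0,r]$
\[
|h_x|\le C(\rho^\gamma/x+\rho^{\gamma/2})\qquad\text{and}\qquad|f|\le Cx^{-2}E .
\]
(ii) We have $E\le C\rho^{\gamma'}$ for $|t|^{\gamma/3}\le x\le r$. If $|h|\le A_1\rho^\kappa+A_2E$ on $(0,r/2]$, with $\kappa\ge0$, then
\[
|h|\le2^{\kappa/2}A_1\rho^\kappa+C(A_2+1)\rho^{\gamma'}\quad\text{on }[0,r/2].
\]
\end{lem}

\begin{proof}
(i) By \eqref{ode}, $|u_x|\le CU'$. Hence
\begin{equation}\label{drift}
h_t=h_{xx}+Bh_x,\qquad|B|\le C/x .
\end{equation}
Fix $x$, and put $\eps=\rho^\gamma$ and $\ell=\min(x/2,\sqrt\eps)$. At some point of $[x-\ell,x]$ we have $|h_x|\le2K\eps/\ell$. Since $|h_t|\le M$, Gronwall's lemma applied to \eqref{drift} on this interval gives $|h_x(x,t)|\le C(\eps/\ell+\ell)$. This is the first bound.

Taylor's formula gives $|f|\le Cx^{\beta-1}h_x^2$, and also $|f|\le Cx^{-\alpha}$. With $z=\eps x^{\beta-1}$ we obtain
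\[
|f|\le C\min(x^{-\alpha},x^{\beta-3}\eps^2)+Cx^{\beta-1}\eps=Cx^{-2}\eps\bigl(\min(z^{-1},z)+x^\alpha\bigr).
\]
Now $\min(z^{-1},z)\le z^\theta\le(\eps/x)^\theta$ and $x^\alpha\le x^{-\theta}\rho\le(\eps/x)^\theta$. Since $\eps(\eps/x)^\theta=E$, the second bound follows.

(ii) Let $y=|t|^{\gamma/3}\le|t|^{1/2}$. For $x\ge y$ we have $\rho^2\le2x^{3/\gamma}$, so $x^{-\theta}\le C\rho^{-2\gamma\theta/3}$ and $E\le C\rho^{\gamma'}$. For $x<y$ we apply \eqref{layer}, noting that $\rho(y,t)\le\sqrt2\,\rho(x,t)$ and $y^2\le\rho(x,t)^{\gamma'}$.
\end{proof}

\begin{defn}
The solution $u$ has \emph{order $n\ge1$ with coefficient $c\ne0$} at $(0,0)$ if
\[
h=cP_n+o(\rho^{2n})\quad\text{as $\rho\to0$ in the region }x\ge|t|^{2n/3},\ t\in I .
\]
\end{defn}

\begin{lem}\label{Lorder}
Let $u$ have order $n$ with coefficient $c$.

(i) We have $d(t)\sim c(-t)^n$ as $t\to0$. If $c>0$, then \eqref{RBC} holds with $L=c$.

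(ii) Let $r_1>0$ be small. For small $t<0$, the function $h(\cdot,t)$ has exactly $n$ zeros in $(0,r_1]$. They are simple and are $O(|t|^{1/2})$. For small $t\ge0$ in $\overline I$ it has none. In particular, the number of vanishing intersections is $n$.
\end{lem}

\begin{proof}
(i) Let $y=|t|^{2n/3}$. Then $y^2=o(|t|^n)$ and $|t|^n=o(U(y))$. By \eqref{ode},
\begin{equation}\label{match}
(\Phi_{d(t)}-U)(y)=(c+o(1))(-t)^n .
\end{equation}
If this quantity is positive, it equals $d(t)$. If it is negative, then $d(t)=-U(a)$ with $0<a\le\infty$, and it equals $-U(y)g(a/y)$, where $g(z)=1+z^{1-\beta}-(1+z)^{1-\beta}$. The function $g$ increases from $0$ to $1$, and $g(z)\sim z^{1-\beta}$ as $z\to0$. Hence $a/y\to0$ and $-U(y)g(a/y)\sim-U(a)=d(t)$.

If $c>0$ and $t<0$, then $h=d(t)+O(y^2)=cP_n+o(|t|^n)$ on $[0,y]$. Together with the definition of the order, this gives \eqref{RBC}.

(ii) By \eqref{sign} and \eqref{match}, $h$ has no zero in $(0,y]$. For large $A$, the quotient $P_n/\rho^{2n}$ is bounded away from zero outside the set $\{t<0,\ A^{-1}\le x/\sqrt{-t}\le A\}$. So the zeros in $[y,r_1]$ lie in this set. The functions $\mu^{-2n}h(\mu x,\mu^2t)$ tend to $cP_n$ as $\mu\to0$, locally uniformly in $\{x>0,\ t<0\}$. By \eqref{drift} and interior estimates, their $x$-derivatives converge too. The claim follows because the $n$ positive zeros of $\phi_n$ are simple.
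\end{proof}

\section{Construction of special solutions}

\begin{prop}\label{Pspecial}
Let $n\ge1$ and $\sigma=\pm1$. There is a solution of \eqref{P}, starting from data in $\cW$ at a time $-\eta^2<0$, which has order $n$ at $(0,0)$ for $I=(-\eta^2,0)$, with a coefficient of sign $\sigma$. It satisfies $|h|\le K\rho^{2n}$ in $[0,r]\times I$, and $u_x$ is bounded in $[r,R)\times[-\eta^2/2,0)$.
\end{prop}

\begin{proof}
We take $\eta$ small at the end. All constants are independent of $\eta$ and of the parameter $\lambda$ below.

\smallskip
{\bf Step 1.} {\it Initial data.}
The functions $\psi_0(\cdot,-1),\dots,\psi_n(\cdot,-1)$ are linearly independent on $(1,2)$. So there are $\zeta_0,\dots,\zeta_n\in C_c^\infty(1,2)$ with $\int\zeta_i(\xi)\psi_j(\xi,-1)\xi^\alpha d\xi=\delta_{ij}$. Fix $r_0<R/4$ and a smooth $\chi_0\ge0$ that equals $1$ on $[0,r_0]$ and $0$ on $[2r_0,\infty)$. For $\lambda=(\lambda_0,\dots,\lambda_{n-1})\in[-1,1]^n$ and $\lambda_n=\sigma$, let $u$ be the solution with data
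\[
u_0(x)=\chi_0(x)U_a(x)+\eta^{2n}\sum_{j=0}^n\lambda_j\zeta_j(x/\eta)\quad\text{at }t=-\eta^2,\qquad\text{where }U(a)=\eta^{2n+1}.
\]
Since $0\le U-U_a\le\eta^{2n+1}$, we have $u_0\in\cW$. The expression $u_0''+|u_0'|^p$ is $O(\eta^{2n-2})$ on $[\eta,2\eta]$, vanishes on the rest of $[0,r_0]$, and is bounded beyond $r_0$. Let $M_0$ bound its absolute value. Comparison with $u_0\pm M_0(t+\eta^2)$ and the contraction property in (A) give $|u_t|\le M_0$. So Lemma \ref{Lode} applies with fixed $M$ and $r$.

If $R<\infty$, then $u\le M\eta^2$ near $x=R$ for $t\le0$. Apply \eqref{ode} to $u(R-x,t)$ at a small fixed $x$. It shows that the corresponding $d$ is negative and bounded away from zero, so $u_x$ is bounded near $R$. With (B), this proves the last assertion of the proposition.

\smallskip
{\bf Step 2.} {\it The linear part.}
Let $\chi(x)\in[0,1]$ be a cut-off function that equals $1$ on $[0,r/2]$ and $0$ on $[r,\infty)$. Put $w_0=\chi h(\cdot,-\eta^2)$ and $v=\int G(x,\xi,t+\eta^2)w_0(\xi)\xi^\alpha d\xi$. We have $|v|\le\sup|w_0|\le C\eta^{2n}$, and by homogeneity
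\[
b_j:=\int_0^\infty\psi_j(\xi,-\eta^2)w_0(\xi)\,\xi^\alpha d\xi=\eta^{2n-2j}(\lambda_j+O(\eta)),\qquad j\le n .
\]
By \eqref{taylor},
\begin{equation}\label{vtaylor}
\Bigl|v-\sum_{j\le n}b_jP_j\Bigr|\le C\eta^{-2}\rho^{2n+2}\quad\text{for }\rho\le\eta/2 .
\end{equation}
For $\rho\ge\eta/2$, the function $v$ and each $b_jP_j$ are $O(\rho^{2n})$. So there is $K_0$ such that
\begin{equation}\label{K0}
\Bigl|v-\sum_{j<n}b_jP_j\Bigr|\le K_0\rho^{2n},\qquad|h(\cdot,-\eta^2)|\le K_0\eta^{2n}\ \text{ on }[0,r].
\end{equation}
We set $K=2^n(K_0+1)+2$.

\smallskip
{\bf Step 3.} {\it Choice of $\lambda$.}
Take $\gamma=2n$ and $\theta$ as in \eqref{exps}, so that $2n<\delta<2n+1$. Let $F=\cL(\chi h)$. It is the sum of $\chi f$ and of bounded terms supported in $[r/2,r]$. By Lemma \ref{Lnl}(i), there is $C_1$ such that $|F|\le C_1x^{-2}E$ at each time at which $|h|\le K\rho^{2n}$ on $[0,r]$. Define the truncation
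\[
\tilde F=\max\bigl(-C_1x^{-2}E,\ \min(F,C_1x^{-2}E)\bigr)\ \text{ for }t\in I,\qquad\tilde F=0\ \text{ otherwise}.
\]
The Gaussian decay of $\psi_j$ and scaling give, for $j\le n$,
\[
|c_j(\tilde F)|\le C\int_{-\eta^2}^0|s|^{\frac\delta2-j-1}ds\le C\eta^{\delta-2j}.
\]
Hence $e_j(\lambda):=\eta^{2j-2n}(b_j+c_j(\tilde F))=\lambda_j+o(1)$ as $\eta\to0$, uniformly in $\lambda$.

By (A), $u$ depends continuously on $\lambda$. So does $u_x$ at each point of $(0,r]\times I$, because $u_{xx}$ is locally bounded there uniformly in $\lambda$. By dominated convergence, $e_j$ is continuous. Thus $\lambda\mapsto(\lambda_j-e_j(\lambda))_{j<n}$ is a continuous map of $[-1,1]^n$ into itself. Brouwer's theorem gives a $\lambda$ with $e_0=\dots=e_{n-1}=0$, and we fix it. Note that $e_n$ has the sign $\sigma$.

\smallskip
{\bf Step 4.} {\it The truncation is inactive.}
Let $\tilde w=v+\cG\tilde F$. By Lemma \ref{Lpot} and the choice of $\lambda$,
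\begin{equation}\label{wtilde}
\tilde w=v-\sum_{j<n}b_jP_j+c_n(\tilde F)P_n+O(E),\qquad\text{so that}\qquad|\tilde w|\le(K_0+1)\rho^{2n}+C_2E .
\end{equation}
Suppose that $|h|\le K\rho^{2n}$ on $[0,r]\times[-\eta^2,t_1]$ for some $t_1<0$. Up to time $t_1$ we then have $\tilde F=F$, and so $\chi h=\tilde w$ by \eqref{duhamel}. Lemma \ref{Lnl}(ii) gives
\[
|h|\le(K-2)\rho^{2n}+C_3\rho^{\gamma'}\quad\text{on }[0,r/2]\times[-\eta^2,t_1].
\]
Fix $\rho_1\le r/2$ with $C_3\rho_1^{\gamma'-2n}\le1$. Where $\rho\le\rho_1$ we get $|h|\le(K-1)\rho^{2n}$. Where $\rho\ge\rho_1$ we have $|h|\le K_0\eta^{2n}+M\eta^2\le\rho^{2n}$ if $\eta$ is small. So the bound improves from $K$ to $K-1$.

The quotient $h/\rho^{2n}$ is continuous on $[0,r]\times[-\eta^2,0)$, and the improved bound holds initially by \eqref{K0}. It therefore holds for all $t\in I$, and $\chi h=\tilde w$ throughout. Now \eqref{vtaylor} and \eqref{wtilde} give $h=e_nP_n+O(\eta^{-2}\rho^{2n+2}+E)$ near the origin. By Lemma \ref{Lnl}(ii), $u$ has order $n$ with coefficient $e_n$.
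\end{proof}

\begin{proof}[Proof of Theorems \ref{T1}(ii) and \ref{T2}(ii)]
By Lemma \ref{Lorder}, the solution above has $n$ vanishing intersections, and $d(t)\sim c(-t)^n$ with $\sigma c>0$. For $\sigma=1$ it undergoes RBC and satisfies \eqref{RBC}. For $\sigma=-1$, \eqref{dslope} and \eqref{ode} give \eqref{rate} and \eqref{profile}. In this case choose $t_1\in(-\eta^2/2,0)$ with $d<0$ on $[t_1,0)$. Then $u(\cdot,t_1)\in\cW$, and $\|u_x(\cdot,t)\|_\infty$ is locally bounded on $[t_1,0)$. So the first blow-up of the solution restarted at $t_1$ occurs at $t=0$.
\end{proof}

\section{Complete classification: proof of Theorems \ref{T1}(i), \ref{T2}(i) and \ref{T3}}

\subsection{Finite order of vanishing}
Let $u$ be as in Theorem \ref{T1}(i) or \ref{T2}(i), with the transition moved to $t=0$. Let $\sigma$ be the sign of $d$ just before the transition. Lemmas \ref{Lut} and \ref{Lode} apply.

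\begin{lem}\label{Lfinite}
The bound $h=O(\rho^\gamma)$ cannot hold for every $\gamma$.
\end{lem}

\begin{proof}
There is $x_*\in\Omega$ with $h(x_*,0)\ne0$. For $R=\infty$ this is clear, since $u$ is bounded. Let $R<\infty$ and suppose that $u(\cdot,0)=U$. Then $u(R,t)>0$ for small $|t|$, so Lemmas \ref{Lut} and \ref{Lode} apply to $u(R-x,t)$. Letting $t\to0$ in \eqref{ode} gives $U(R-x)\ge U(R)+U(x)-Mx^2$ for small $x>0$, which is false.

Choose $t_1<0$ such that $\sigma d>0$ on $[t_1,0)$ and $h(x_*,\cdot)\ne0$ on $[t_1,0]$. By \eqref{sign},
\begin{equation}\label{cx}
\sigma h\ge cx\quad\text{near $x=0$, locally uniformly in }t\in[t_1,0).
\end{equation}
By (C) we may increase $t_1$ so that $h(\cdot,t_1)$ has finitely many zeros in $(0,x_*)$, all simple. Let $N$ be their number.

Let $U+k$ be the solution of Proposition \ref{Pspecial} with order $N+1$ and with the \emph{opposite} sign $-\sigma$. Put $k_\mu=\mu^{\beta-1}k(\mu x,\mu^2t)$, so that $U+k_\mu$ solves the equation. We have $|k|\le K\rho^2$. With Lemma \ref{Lnl}(i), this shows that, as $\mu\to0$, $k_\mu\to0$ uniformly on $[0,x_*]\times[t_1,0)$ and $k_\mu(\cdot,t_1)\to0$ in $C^1_{\rm loc}((0,x_*])$. The choice of sign and \eqref{ode} give $\sigma k_\mu\le Cx^2$ for all small $\mu$.

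Fix a small $\mu$. By \eqref{cx}, the function $h-k_\mu$ has no zeros with $x>0$ small, locally uniformly in $t\in[t_1,0)$. It does not vanish at $x=x_*$, and it has exactly $N$ zeros in $(0,x_*)$ at time $t_1$. By (C), it has at most $N$ zeros there for all $t\in[t_1,0)$.

If $h=O(\rho^{2N+3})$, then for each $y>0$ the quantity $|t|^{-N-1}(h-k_\mu)(y|t|^{1/2},t)$ tends to a fixed nonzero multiple of $\phi_{N+1}(y)$ as $t\to0_-$. This limit changes sign $N+1$ times, a contradiction.
\end{proof}

\subsection{Proof of Theorems \ref{T1}(i) and \ref{T2}(i)}
Let $S$ be the set of $\gamma\ge2$ for which $h=O(\rho^\gamma)$ on $[0,r]\times I$. By \eqref{start} and Lemma \ref{Lfinite}, $2\in S$ and $\gamma_*:=\sup S<\infty$. Choose $\theta\in(0,\beta)$ with $\theta\gamma_*\le1$, and then $\gamma\in S$ with $\gamma'>\gamma_*$. After decreasing $\theta$ slightly, we may assume that $\delta$ is not an even integer.

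Let $\chi(x,t)$ be a product of cut-off functions in $x$ and in $t$, supported in $\{x\le r,\ |t|<t_0\}$ and equal to $1$ on $\{x\le r/2,\ |t|\le t_0/2\}$. Put $F=\cL(\chi h)$ for $t\in I$, and $F=0$ otherwise. The terms of $F$ other than $\chi f$ are bounded and vanish near the origin. So Lemma \ref{Lnl}(i) gives $|F|\le Cx^{-2}E$. By \eqref{duhamel} and Lemma \ref{Lpot},
\[
h=\sum_{2j<\delta}c_jP_j+O(E)\qquad\text{for }x\le r/2,\ |t|\le t_0/2 .
\]
If $c_j=0$ whenever $2j<\gamma'$, then Lemma \ref{Lnl}(ii) gives $\gamma'\in S$, which is impossible. So there is a first nonzero coefficient $c_n$, and $2n<\gamma'$. Lemma \ref{Lnl}(ii) now gives
\[
h=c_nP_n+o(\rho^{2n})\quad\text{for }x\ge|t|^{\gamma/3},\qquad h=O(\rho^{2n})\quad\text{on }[0,r]\times I .
\]
The first relation shows that $\gamma_*\le2n$, and the second then shows that $\gamma_*=2n\in S$. We may therefore run the argument with $\gamma=2n$. It shows that $u$ has order $n$.

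By Lemma \ref{Lorder}, $n$ is the number of vanishing intersections, and $d(t)\sim c_n(-t)^n$. In the RBC case $c_n>0$, and the same lemma gives \eqref{RBC}. In the GBU case $c_n<0$, and \eqref{dslope} gives \eqref{rate} with $L=((p-2)|c_n|)^{-1/(p-2)}$. Finally, \eqref{profile} is \eqref{ode}. \qed

\subsection{Proof of Theorem \ref{T3}}
We use the preceding proof with $I=(-t_0,t_0)$. Fix $r_1$ as in Lemma \ref{Lorder}(ii). Take $\eps$ so small that, on $J=[-\eps,\eps]$, the conclusions of that lemma hold, $h(r_1,\cdot)\ne0$, and $d(t)$ has the sign of $\sigma(-t)^n$.

\smallskip
{\bf Step 1.} {\it Nearby solutions.}
Let $\hat u$ be the solution with data $\hat u_0\in\cW$, and let $\hat h,\hat d$ be the corresponding functions. As $\hat u_0\to u_0$ in $L^\infty$, we have $\hat u\to u$ uniformly, and in $C^1_{\rm loc}(\Omega)$ at each time, by (A) and (B). By Lemma \ref{Lut}, \eqref{ode} holds with common constants, so $\hat d(t)\to d(t)$. Let $N(t)$ be the number of zeros of $\hat h(\cdot,t)$ in $(0,r_1)$. For $\hat u_0$ close to $u_0$ we have $\hat h(r_1,\cdot)\ne0$ on $J$, $\sigma\hat d(-\eps)>0$ and, using \eqref{sign}, $N(-\eps)=n$.

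By (C) and \eqref{sign}, $N$ is nonincreasing while $\hat d\ne0$. By Lemma \ref{Lorder} and (C), a transition of $\hat u$ of order $m$ is an isolated zero of $\hat d$, and it lowers $N$ by at least $m$. Proceeding forward from $t=-\eps$, we see that $\hat d$ has finitely many zeros in $J$ and that all of them are transitions. The order of each is at most the value of $N$ at any earlier time of $J$.

If $n$ is odd, then $\sigma\hat d(\eps)<0$. The first zero of $\hat d$ in $J$ is then a transition of the same type as that of $u$, and its order is at most $n$. This proves continuity for odd $n$ and stability for $n=1$.

\smallskip
{\bf Step 2.} {\it Discontinuity and instability.}
Take $\hat u_0=\mu u_0$, with $\mu$ close to $1$ and $\sigma(\mu-1)>0$. Multiplying a solution by a constant larger than $1$ produces a subsolution. So (A) gives $\sigma(\hat u-\mu u)\ge0$. Comparing this with \eqref{ode} as $x\to0$, we find that $\sigma\hat d(t)>0$ whenever $\sigma d(t)\ge0$. If $n$ is even, then $\hat u$ has no transition in $J$. So the time is not continuous and the profile is not stable.

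Let $n\ge3$ be odd, so that $\sigma\hat d>0$ on $[-\eps,0]$. Along the second zero $x_2(t)$ of $h$ we have $\sigma\hat h\ge\sigma(\mu-1)U>0$. At time $-\eps$, the function $\sigma\hat h$ is positive near $0$ and negative somewhere between $x_1$ and $x_2$. So at most $n-2$ of its $n$ zeros lie in $(x_2,r_1)$, and by (C) this bound persists for $t<0$. Since $x_2(t)\to0$ and $\sigma\hat d(0)>0$, \eqref{sign} excludes zeros in $(0,x_2(t)]$ for small $t<0$. Hence $N(t)\le n-2$ for such $t$. By Step 1, $\hat u$ has no transition of order $n$ in $J$, and the profile is unstable. \qed

\end{document}
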